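\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Emp}{}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
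\newcommand{\trop}{\operatorname{trop}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Vieta formulas and Abel's theorem]{Vieta formulas and Abel's theorem for systems of equations in the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider systems of $n$ Laurent equations in $n$ unknowns whose Newton polytopes are in general relative position. We find all functions on the torus whose sum over the roots depends only on the coefficients at the vertices of the polytopes. They come from $2^n$ symbols in Milnor $K$-theory. We give a closed formula for the sum of each symbol, a quadratic analog which counts real roots with signs, and an extension to intersections of arbitrary subvarieties. Our main result is a converse of Abel type. Over an infinite perfect field, two disjoint effective zero-cycles have the same symbols if and only if one cycle completes both of them to the root cycles of two such systems with the same vertex coefficients.
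\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{Emp}
The two extreme terms of a Laurent polynomial in one variable determine the number of its non-zero roots and, by Vieta's formula, their product. They determine nothing more, since two collections of non-zero numbers with the same size and the same product are the roots of two polynomials with the same extreme terms. This is Abel's theorem for the multiplicative group.

Now take a system of Laurent equations in the $n$-dimensional torus $\T$ over a field $k$,
\begin{equation}\label{e:system}
f_1(t)=\dots=f_n(t)=0,
\end{equation}
with Newton polytopes $\D_1,\dots,\D_n$. It is called {\it developed} if no $\D_i$ is a point and every non-zero linear functional has a unique minimum on at least one $\D_i$. Such a system has finitely many roots. With their multiplicities they form a zero-cycle $Z(f)$.

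Bernstein's theorem \cite{B} gives the degree of $Z(f)$. Khovanskii \cite{Kh} expressed the product of the roots through the coefficients at the vertices of the $\D_i$. Gel'fond and Khovanskii \cite{GK} found the power sums, which involve other coefficients as well. Soprounov \cite{So} derived both formulas from Parshin's reciprocity laws. We ask what else the vertex coefficients say about the roots.

For $n\geq2$ they do say more. Let $K_r$ denote Milnor $K$-theory. For a zero-cycle $Z=\sum\mu(x)[x]$ on $\T$ and $m_1,\dots,m_r\in\Z^n$ put
$$S(Z;m_1,\dots,m_r)=\sum_x\mu(x)\Nm_{k(x)/k}\{x^{m_1},\dots,x^{m_r}\}\in K_r(k).$$
We call these elements the {\it symbols} of $Z$. The case $r=0$ is the degree, and $r=1$ is the product of the points. By multilinearity and the relation $\{a,a\}=\{-1,a\}$, all symbols are determined by the $2^n$ symbols $S_I(Z)$, $I\subset\{1,\dots,n\}$, in which the $m_j$ are the basis vectors indexed by $I$.

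A vertex $A$ of $\D=\D_1+\dots+\D_n$ is a sum of vertices $A_i\in\D_i$. Let $f_i^A$ be the term of $f_i$ with exponent $A_i$, and $f(A)$ the product of the coefficients of these $n$ terms. The integer $c(A)$ and the bracket below are defined in section~\ref{S:vertex}.

\begin{ThA}
Let \eqref{e:system} be a developed system over a perfect field $k$.
\begin{enumerate}
\item For all $m_1,\dots,m_r\in\Z^n$,
$$S(Z(f);m_1,\dots,m_r)=(-1)^n\sum_Ac(A)\,[t^{m_1},\dots,t^{m_r},f_1^A,\dots,f_n^A].$$
\item Suppose that $\operatorname{char}k\neq2$ and that $J=\det(t_j\,\p f_i/\p t_j)$ vanishes at no root. Then for all $m\in\Z^n$ we have, in the Witt group of $k$,
$$\sum_{x\in Z(f)}\Tr_{k(x)/k}\la x^mJ(x)\ra=(-1)^n\sum_{A\equiv m\ (\mathrm{mod}\ 2)}c(A)\la f(A)\ra.$$
\end{enumerate}
\end{ThA}

The symbols can also be computed when the hypersurfaces are replaced by subvarieties of any codimension. The role of the vertex coefficients passes to the initial cycles $\ini_\sigma X$ along the maximal cones $\sigma$ of the tropical fan $\trop X$. These cycles are sums of cosets of subtori.

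\begin{ThB}
Let $k$ be algebraically closed. Let $X_1,\dots,X_l\subset\T$ be irreducible closed subvarieties whose codimensions add up to $n$ and whose tropical fans have only the origin in common. Fix generic lattice vectors $v_1,\dots,v_l$. Then the intersection cycle $X_1\cdots X_l$ has the same symbols as
$$\sum\ \ini_{\sigma_1}X_1\cdots\ini_{\sigma_l}X_l,$$
where the sum is over the tuples of maximal cones with $\bigcap_i(\sigma_i+v_i)\neq\varnothing$.
\end{ThB}

Our main result says that the symbols are a complete set of invariants.

\begin{ThC}
Let $k$ be an infinite perfect field, and let $Z,Z'$ be effective zero-cycles on $\T$ with disjoint supports. The following are equivalent.
\begin{enumerate}
\item $Z$ and $Z'$ have the same symbols.
\item There are an effective zero-cycle $W$ and developed systems $f,f'$, with the same Newton polytopes and the same coefficients at their vertices, such that
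$$Z(f)=Z+W,\qquad Z(f')=Z'+W.$$
\end{enumerate}
In {\rm(2)} one can arrange that $f_i'=f_i$ for $i<n$ and that $f_n'-f_n$ is supported in the interior of $\D_n$.
\end{ThC}

It follows that Theorem A(1) lists all Vieta formulas for developed systems, with values in any abelian group and with no regularity assumed (Corollary~\ref{C:all}). Over $\ov\Q$ the list reduces to the formulas of Bernstein and Khovanskii. Over $\C$ it does not.
\end{Emp}

\begin{Emp}
Section~\ref{S:vertex} introduces the data attached to a vertex. Theorems A, B and C are proved in sections \ref{S:recip}, \ref{S:sub} and \ref{S:abel}. Section~\ref{S:appl} contains the classification of Vieta formulas and an application to real roots. The appendix states the results from $K$-theory and tropical geometry that we use.
\end{Emp}

\begin{Emp}{\it Remarks.}
The proof of Theorem A follows the plan of \cite{So}. The description of $c(A)$ by flags and the comparison of $2^n$ sums both come from there. We use boundary maps in the manner of Rost \cite{R}, which removes the need for transversality. Sums of symbols as an analog of Abel's sums appear in the work of Green and Griffiths \cite{GG} and Kerr \cite{Ke} on projective space relative to the coordinate simplex. For quadratic counts of roots by tropical methods see Jaramillo Puentes and Pauli \cite{JP}, and for signed counts of positive roots see Bihan \cite{Bi}. For $r=0$, Theorem B is a case of the displacement rule of Fulton and Sturmfels \cite{FS}. The deformation in its proof is of the kind used by Huber and Sturmfels \cite{HS}.

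Theorem C relies on the theorem of Suslin and Voevodsky \cite{SV} that cycles with the same symbols are joined by an algebraic homotopy. Such a homotopy is an arbitrary curve and carries no equations. The new step is to convert it into a single pair of developed systems.

Our converse has limits. It does not cover finite fields, the quadratic formula A(2), or formulas which use coefficients other than those at the vertices. It also gives no bound on the Newton polytopes, and Example~\ref{ex:rect} shows that none exists in terms of $\deg Z$.
\end{Emp}

\begin{Emp}
Throughout, $k$ is perfect, $M=\Z^n$ is the character lattice of $\T$, and $N$ is its dual. For $w\in N\otimes\R$ we write $\D^w$ for the face of $\D$ on which $w$ is minimal. For primitive $w\in N$, the affine toric variety of the ray through $w$ is $\T\cup D_w$. Its coordinate ring is spanned by the $t^m$ with $\la w,m\ra\geq0$, and the ideal of $D_w$ by those with $\la w,m\ra>0$. A {\it root} is a closed point, and its multiplicity is the length of the local ring of the zero scheme.
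\end{Emp}

\section{Combinatorial Coefficient and Symbol at a Vertex}\label{S:vertex}

\subsection{Flags}
Let $\D_1,\dots,\D_n$ be the polytopes of a developed system. Their sum $\D$ has dimension $n$. Every face $\G$ of $\D$ is uniquely a sum of faces of the $\D_i$. Its {\it signature} is the set of $i$ for which the $i$-th summand is a vertex.

\begin{Def}[\cite{So}]
A complete flag of faces $A=\G_0\subset\G_1\subset\dots\subset\G_n=\D$ is {\it admissible} if $\G_i$ has signature $\{i+1,\dots,n\}$ for every $i$. Its sign is the orientation of a frame $e_1,\dots,e_n$ in which $e_i$ points from $A$ into the relative interior of $\G_i$. The {\it combinatorial coefficient} $c(A)$ is the sum of the signs of the admissible flags starting at $A$.
\end{Def}

Fix a smooth projective fan refining the normal fan of $\D$. For a cone $\tau$ of this fan put $\D^\tau=\D^w$, with $w$ in the relative interior of $\tau$. Call a chain of cones $0=\tau_0\subset\dots\subset\tau_n$ admissible if $\D^{\tau_{n-i}}$ has signature $\{i+1,\dots,n\}$ for every $i$.

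\begin{Prop}\label{P:flags}
The rule $\G_i=\D^{\tau_{n-i}}$ is a bijection from admissible chains to admissible flags. Let $w_1,\dots,w_n$ be the basis of $N$ such that $w_{i+1},\dots,w_n$ generate $\tau_{n-i}$. Then the sign of the flag is $\det(w_1,\dots,w_n)$.
\end{Prop}

\begin{proof}
The faces $\G_i$ are nested and distinct, so they form a complete flag. Conversely, let $C_j$ be the normal cone of $\G_{n-j}$. A $(j-1)$-dimensional cone of the fan lying in the boundary of $C_j$ is a face of exactly one $j$-dimensional cone of the fan lying in $C_j$. Hence there is exactly one chain with $\tau_j\subset C_j$ and $\dim\tau_j=j$. Finally $\la w_j,e_i\ra=0$ for $j>i$ and $\la w_i,e_i\ra>0$, which gives the sign.
\end{proof}

\subsection{Symbol of monomials}
Let $g_1,\dots,g_{r+n}$ be monomials in $t$ with coefficients in $k^\times$. Multilinearity, skew-symmetry and $\{t_i,t_i\}=\{-1,t_i\}$ give an expansion
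$$\{g_1,\dots,g_{r+n}\}=\sum_{I\subset\{1,\dots,n\}}\beta_I\cdot\{t_I\},\qquad\beta_I\in K_*(k),$$
where $\{t_I\}$ is the symbol of the $t_i$, $i\in I$, in increasing order.

\begin{Def}
We put $[g_1,\dots,g_{r+n}]=\beta_{\{1,\dots,n\}}\in K_r(k)$.
\end{Def}

This is well defined, because it equals the iterated tame symbol $\p_{t_1}\cdots\p_{t_n}\{g_1,\dots,g_{r+n}\}$.

\begin{Prop}\label{P:change}
If $u_i=t^{q_i}$ for a basis $q_1,\dots,q_n$ of $M$, then
$$\p_{u_1}\cdots\p_{u_n}\{g_1,\dots,g_{r+n}\}=\det(q_1,\dots,q_n)\,[g_1,\dots,g_{r+n}].$$
\end{Prop}

\begin{proof}
Each $\{t_I\}$ is a $K_*(k)$-combination of the $\{u_{I'}\}$ with $|I'|\leq|I|$. The coefficient of $\{u_1,\dots,u_n\}$ in $\{t_1,\dots,t_n\}$ is the inverse of the determinant, which is $\pm1$.
\end{proof}

\section{Reciprocity for Developed Systems}\label{S:recip}

\subsection{Comparison of two sums}
Let $X$ be a smooth projective irreducible variety of dimension $n$. Let $C=\bigoplus_{y\in X}C(y)$ be either of the complexes in Theorem~\ref{T:complex}, with differential $d$ and degree map $\deg$.

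Suppose that $Z_i$ and $D_i$ are disjoint closed subsets of $X$, for each $1\leq i\leq n$. For a point $y$ put $I(y)=\{i: y\in Z_i\cup D_i\}$. This set can only grow under specialization. So $d=\sum_Ld_L$, where $d_L$ collects the components $C(y)\to C(z)$ with $I(z)=I(y)\sqcup L$. We write $d_i$ for $d_{\{i\}}$.

\begin{Prop}\label{P:compare}
Let $y$ be the generic point of $X$, and assume $I(y)=\varnothing$. Let $\alpha\in C(y)$ satisfy $d_\varnothing\alpha=0$, and put $\beta=d_1\cdots d_n\alpha$. Then
$$\deg\big(\beta|_{Z_1\cap\dots\cap Z_n}\big)=(-1)^n\deg\big(\beta|_{D_1\cap\dots\cap D_n}\big).$$
\end{Prop}

\begin{proof}
From $d^2=0$ we get $d_\varnothing^2=0$ and, for $i\neq j$,
$$d_\varnothing d_i+d_id_\varnothing=0,\qquad
d_id_j+d_jd_i=-d_\varnothing d_{\{i,j\}}-d_{\{i,j\}}d_\varnothing.$$
Thus the $d_i$ induce anticommuting operators on the homology of $d_\varnothing$.

The points $z$ with $I(z)=\{1,\dots,n\}$ form the disjoint union of the $2^n$ closed sets $G=G_1\cap\dots\cap G_n$, where $G_i$ is $Z_i$ or $D_i$. On chains supported in $G$ we have $d=d_\varnothing$. So $\deg(\beta|_G)$ depends only on the $d_\varnothing$-homology class of $\beta$.

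Fix $i$, and let $\gamma$ be obtained from $\alpha$ by applying all $d_j$ with $j\neq i$. Then $d_\varnothing\gamma=0$, and $\beta$ is homologous to $\pm d_i\gamma$. Choose $G_j$ for all $j\ne i$, and let $\gamma'$ be the part of $\gamma$ on $\bigcap_{j\neq i}G_j$. Different choices give disjoint closed sets, so $d_\varnothing\gamma'=0$ and $d_i\gamma'=d\gamma'$. This chain has degree zero. Therefore $\deg(\beta|_G)$ changes sign when $G_i$ is switched from $Z_i$ to $D_i$. Switching all $n$ sets gives the result.
\end{proof}

\subsection{Proof of Theorem A}
Let $X$ be the toric variety of the fan fixed in section~\ref{S:vertex}. Regard $f_i$ as a section of the line bundle defined by $\D_i$, and let $Z_i$ be its zero set. Let $D_i$ be the union of the orbits of those cones $\tau$ for which $\D_i^\tau$ is a vertex. This set is closed. On its orbits $f_i$ restricts to a monomial, so $Z_i\cap D_i=\varnothing$.

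Since the system is developed, $\bigcup D_i=X\setminus\T$. Hence $\bigcap Z_i$ is a complete subvariety of $\T$, namely the finite set of roots. We apply Proposition~\ref{P:compare} to
$$\alpha=\{t^{m_1},\dots,t^{m_r},f_1,\dots,f_n\}\quad\text{and to}\quad
\alpha=\Big\la\frac{t^m}{f_1\cdots f_n}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}\Big\ra.$$
Neither has a residue on $\T\setminus\{f_1\cdots f_n=0\}$, so $d_\varnothing\alpha=0$. The chain $\beta$ is the sum of the iterated residues along the chains of specializations $y_n,\dots,y_0$ with $\dim y_i=i$ and $I(y_i)=\{i+1,\dots,n\}$.

Suppose first that $y_0=x$ is a root. Then $f_1,\dots,f_n$ is a regular sequence at $x$. The $y_i$ run over the generic points of the components of $\{f_{i+1}=\dots=f_n=0\}$ through $x$. In Milnor $K$-theory, each step removes the last entry $f_i$ and multiplies by its order of vanishing. The resulting integer is the multiplicity of $x$ in the successive intersection of the divisors of $f_n,\dots,f_1$, which is $\mu(x)$ by \cite[\S7.1]{Fu}. So $x$ contributes $\mu(x)\{x^{m_1},\dots,x^{m_r}\}$.

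In the quadratic case the $f_i$ are local parameters at $x$, and the form equals $t^mJ^{-1}\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_n}{f_n}$. So $x$ contributes $\la x^mJ(x)\ra$.

Suppose now that $y_0\in\bigcap D_i$. Then no $y_i$ lies in any $Z_j$, so the $y_i$ lie in $n+1$ distinct orbits, each in the closure of the preceding one. They are therefore the generic points of the orbits of an admissible chain of cones. Every admissible chain occurs.

Let $A$ be the vertex of the corresponding flag. Let $u_1,\dots,u_n$ be the characters dual to the basis in Proposition~\ref{P:flags}. They are coordinates at $y_0$, and each $f_i/f_i^A$ is regular at $y_0$ with value $1$. So we may replace $f_i$ by $f_i^A$ in the iterated residue. By Propositions \ref{P:flags} and \ref{P:change}, the contribution in Milnor $K$-theory is
$$\varepsilon\,[t^{m_1},\dots,t^{m_r},f_1^A,\dots,f_n^A],$$
where $\varepsilon$ is the sign of the flag.

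In the quadratic case the form becomes $\varepsilon f(A)^{-1}t^{m-A}\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}$. Its iterated residue is $\varepsilon\la f(A)\ra$ if all $u_i$ occur in $t^{m-A}$ with even exponents, and is zero otherwise. Summing over the flags proves both formulas.\qed

\begin{Example}
Take $f_1=t_1-a$ and $f_2=t_2-b$. At the vertices $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ the combinatorial coefficients are $1,-1,-1,1$. The formula for $S_{\{1,2\}}$ reads
$$\{a,b\}=\{-a,-b\}-\{-1,-b\}-\{-a,-1\}+\{-1,-1\}.$$
\end{Example}

\section{Intersections of Arbitrary Subvarieties}\label{S:sub}

In this section $k$ is algebraically closed. We call $(v_1,\dots,v_l)\in N^l$ {\it generic} if its class lies outside the image of the map
$$N\otimes\R\longrightarrow\bigoplus_i(N\otimes\R)/\operatorname{span}\sigma_i$$
for every tuple of cones $\sigma_i$ of $\trop X_i$ for which this map is not onto. This excludes finitely many proper subspaces. By the condition on codimensions, the map can be onto only if all $\sigma_i$ are maximal, and then it is bijective.

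\begin{proof}[Proof of Theorem B]
In $\T\times\mathbb G_m$ put $\widetilde X_i=\{(x,\lambda):x\lambda^{-v_i}\in X_i\}$. Its tropical fan consists of the $(w,a)$ with $w-av_i\in\trop X_i$. These $l$ fans meet in finitely many rays, and none of the rays lies in $a=0$. The rays with $a>0$ correspond bijectively to the tuples $\sigma=(\sigma_i)$ in the theorem. On such a ray, $w-av_i$ is in the relative interior of $\sigma_i$.

Hence the $\widetilde X_i$ meet properly, in a one-cycle $V$. The function $\lambda$ is non-constant on each component of $V$, and the fiber of $V$ over $\lambda=1$ is $X_1\cdots X_l$.

Apply the reciprocity law to $\{t^{m_1},\dots,t^{m_r},1-\lambda^{-1}\}$ on the smooth complete models of the components of $V$. The places lying over $V$ contribute $S(X_1\cdots X_l;m_1,\dots,m_r)$. At a pole of $\lambda$ the last entry takes the value $1$, so the contribution vanishes. At a zero of $\lambda$ we may replace the last entry by $-\lambda^{-1}$.

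Such a zero maps to a point $z\in D_\xi$, where $\xi$ is the primitive vector of one of the rays with $a>0$. Let $\pi$ be a character which is an equation of $D_\xi$, and write
$$\{t^{m_1},\dots,t^{m_r},-\lambda^{-1}\}=\beta_\xi\cdot\{\pi\}+\beta_\xi',$$
where $\beta_\xi$ and $\beta'_\xi$ involve only constants and characters orthogonal to $\xi$. The place contributes $\ord(\pi)\,\beta_\xi(z)$. Thus
\begin{equation}\label{e:ends}
S(X_1\cdots X_l;m_1,\dots,m_r)=-\sum_\xi\beta_\xi(\ov V\cdot D_\xi),
\end{equation}
where $\beta_\xi$ is extended additively to zero-cycles.

Fix $\xi$ and the corresponding tuple $\sigma$. Let $V_\sigma$ be the one-cycle constructed in the same way from the cycles $\ini_{\sigma_i}X_i$. By Theorem~\ref{T:trop}, the intersection of $D_\xi$ with the closure of $\widetilde X_i$ does not change if $X_i$ is replaced by $\ini_{\sigma_i}X_i$. These $l$ cycles on $D_\xi$ are sums of cosets, and they meet in finitely many points. Proper intersections on a smooth variety commute, so $\ov V\cdot D_\xi=\ov V_\sigma\cdot D_\xi$.

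The cycle $V_\sigma$ is a sum of cosets of the one-parameter subgroup $\xi$, so $\xi$ is its only direction with $a>0$. Applied to $V_\sigma$, formula \eqref{e:ends} identifies $-\beta_\xi(\ov V\cdot D_\xi)$ with the symbol of $\ini_{\sigma_1}X_1\cdots\ini_{\sigma_l}X_l$. It remains to add over $\xi$.
\end{proof}

\begin{Example}
For $l=2$ and $r=1$, Theorem B reduces the product of the intersection points to the case of two cosets $x\T'$ and $y\T''$. Let $e$ be the degree of $\T'\cdot\T''$. Write $em=m'+m''$, with $m'$ trivial on $\T'$ and $m''$ trivial on $\T''$. The product of $t^m$ over $x\T'\cdot y\T''$ is then $\pm x^{m'}y^{m''}$. The sign is the product of $t^m$ over $\T'\cdot\T''$.
\end{Example}

\section{Abel's Theorem}\label{S:abel}

In this section $k$ is infinite and perfect. Until the last subsection we assume $n\geq2$.

\subsection{Homotopies with separated ends}
A {\it homotopy} is a triple $(V,s,x)$, where $V$ is a smooth affine curve, possibly disconnected, $s:V\to\mathbb A^1$ is finite, and $x:V\to\T$ is a morphism. Its {\it boundary} is the zero-cycle $x_*\dv\big(s/(s-1)\big)$. Disjoint union adds boundaries, and replacing $s$ by $1-s$ changes the sign.

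An {\it end} of $V$ is a point $P$ of its smooth completion which is not in $V$. Its {\it direction} $w_P\in N$ is defined by $\la w_P,m\ra=\ord_Px^m$.

\begin{Def}
A homotopy has {\it separated ends} if the $w_P$ are primitive and pairwise distinct, and each field $k(P)$ is generated over $k$ by the values $x^m(P)$ with $\la w_P,m\ra=0$.
\end{Def}

\begin{Prop}\label{P:move}
For every homotopy there is a homotopy with separated ends and the same boundary.
\end{Prop}

\begin{proof}
Let $\rho$ be the boundary of $(V,s,x)$. Choose a primitive $u\in N$. For $d=2,3$ take a polynomial
$$q_d(\tau)=(\tau-1)^d+s(s-1)\sum_{j=1}^{d-1}h_{dj}\tau^j,\qquad h_{dj}\in\cO(V),$$
which is squarefree over the function field of each component of $V$. Let $V_d$ be the normalization of $\{q_d=0\}$. It is finite of degree $d$ over $V$, and $\tau$ is a unit on it. Since $\tau=1$ over $s=0$ and $s=1$, the homotopy $(V_d,s,x\tau^u)$ has boundary $d\rho$. So
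$$V'=(V_3,s,x\tau^u)\sqcup(V_2,1-s,x\tau^u)$$
has boundary $\rho$.

We now control the ends of $V'$. By the Riemann--Roch theorem there is a constant $c$ with the following property. The non-extreme coefficients of $q_d$ can be given any pole orders $\geq c$ and any non-zero leading terms, independently at all ends of $V$. At an end $P$ we use one of the following choices, with $a>b>2c$:
$$\begin{array}{c|c|l|l}
\text{type}&d&\text{pole orders of the coefficients}&\text{edges }(e,j)\\ \hline
\mathrm{I}&2&a\text{ at }\tau&(1,a),\ (1,-a)\\
\mathrm{II}&3&a\text{ at }\tau,\ \ a+b\text{ at }\tau^2&(1,a),\ (1,b),\ (1,-a-b)\\
\mathrm{III}&3&a\text{ (odd) at }\tau,\ \ c\text{ at }\tau^2&(1,a),\ (2,-a)
\end{array}$$
Here $(e,j)$ stands for an edge of the Newton polygon of $q_d$ at $P$ which accounts for $e$ roots of order $j/e$. In each case $e$ and $j$ are coprime. So $q_d$ is squarefree, and each edge gives exactly one end $P'$ over $P$. It has ramification index $e$, residue field $k(P)$, and direction
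$$w_{P'}=e\,w_P+j\,u.$$

Apply this construction once, with types I and II and large $a,b$. All the new directions are non-zero. We may therefore assume that all $w_P$ are non-zero, and apply it again with $u$ parallel to none of them.

Write $w_P=\alpha u+\beta u'$, where $u,u'$ is part of a basis of $N$ and $\beta\neq0$. Then $ew_P+ju$ is primitive if and only if $e\alpha+j$ is prime to $e\beta$. For $d=3$ use type II if $w_P\notin2N$, and type III if $w_P\in2N$. We check that the resulting conditions on $a,b$ can be met modulo each prime.
\begin{itemize}
\item Modulo an odd prime dividing $\beta$, they exclude at most two residues of $a$, and then at most two residues of $b$.
\item Modulo $2$, in type I take $a\not\equiv\alpha$. In type II there is a condition only if $\beta$ is even. Then $\alpha$ is odd, and we take $a,b$ even. In type III $\alpha$ is even, and any odd $a$ works.
\end{itemize}
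So all $a,b$ in suitable residue classes give primitive directions. Choose them successively, for each $P$ and $d$, so large that the new directions differ from all those chosen before.

It remains to choose the leading terms. Let $\pi$ be a parameter at $P$. At $P'$ the function $\tau^e/\pi^j$ takes a value $\theta\in k(P)^\times$. This value is minus the ratio of the leading coefficients at the two vertices of the edge. At least one of these vertices is not extreme, so its leading coefficient is free.

Take $m$ orthogonal to $w_{P'}$ but not to $u$. Then $e$ divides $\la u,m\ra$, and the value of $(x\tau^u)^m$ at $P'$ is a fixed non-zero multiple of $\theta^{\la u,m\ra/e}$. Regard $k(P)$ as an affine space over $k$. Its proper subfields containing $k$ form finitely many proper linear subspaces, and a non-zero power map is dominant on its torus of units. So the condition that our value generates $k(P)$ is a non-empty Zariski open condition on the free leading coefficients. Since $k$ is infinite, we can satisfy these conditions at all $P'$ at once.
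\end{proof}

Fix a non-empty homotopy with separated ends. No direction is zero, so $x$ is finite. Let $C\subset\T$ be its image. The map $x$ extends to a finite map $V\cup\{P\}\to\T\cup D_{w_P}$. Let $z_P$ be the image of $P$. The scheme-theoretic fiber over $z_P$ is the reduced point $P$, and $k(P)=k(z_P)$. Hence the map is a closed immersion near $z_P$.

Thus $V\to C$ is birational, and the closure $\ov C$ meets $D_{w_P}$ only at $z_P$, where it is smooth and transversal to $D_{w_P}$.

\subsection{The first $n-1$ equations}

\begin{Prop}\label{P:curve}
There are Laurent polynomials $f_1,\dots,f_{n-1}$ which vanish on $C$, have $n$-dimensional Newton polytopes $\D_i$, and satisfy the following.
\begin{enumerate}
\item The vectors $w$ for which no $\D_i^w$ is a vertex form a finite union of rational lines.
\item For every end $P$, suitable monomial multiples of $f_1,\dots,f_{n-1}$ generate the ideal of $\ov C$ at $z_P$.
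\end{enumerate}
\end{Prop}

\begin{proof}
Choose $n$-dimensional lattice zonotopes $B_1,\dots,B_{n-1}$ with two properties. The generators of each $B_i$ include $n-1$ independent vectors in each hyperplane $w_P^\perp$. Any $n-1$ generators, one from each $B_i$, are linearly independent. This can be done one generator at a time, because a hyperplane is not covered by finitely many subspaces of dimension at most $n-2$. The face $B_i^w$ is a vertex unless $w$ is orthogonal to a generator of $B_i$. So any dilates of the $B_i$ satisfy (1).

Each $w_P$ is a facet normal of $B_i$. Hence the closure of $C$ in the projective toric variety of $B_i$ is $C\cup\{z_P\}_P$, and it contains no fixed point of $\T$. Let $\mathcal I$ be its ideal sheaf. By Serre vanishing, for large $\nu$ a global section of $\mathcal I\otimes\cO(\nu B_i)$ can be prescribed in the fibers of this sheaf at all the fixed points and all the $z_P$.

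Let $f_i$ be a section which is non-zero at the fixed points. Then its Newton polytope is $\nu B_i$. At $z_P$, trivialize the line bundle by a monomial, and require $f_i$ to give the $i$-th vector of a fixed basis of the conormal space of $\ov C$. Then (2) follows from Nakayama's lemma.
\end{proof}

Let $\cR$ be the set of primitive vectors on the lines in (1). Let $Y\subset\T$ be the scheme $f_1=\dots=f_{n-1}=0$. Its tropical fan lies in these lines. So $Y$ is a complete intersection curve, and each of its branches at infinity converges to a point of some $D_w$, $w\in\cR$.

Take a smooth projective toric variety $X$ which contains all $\T\cup D_w$, $w\in\cR$. Let $\ov Y$ be the scheme-theoretic closure of $Y$ in $X$. By (2), $\ov Y=\ov C$ near each $z_P$. In particular, every component of $C$ has multiplicity one in $Y$.

Define a rational function $\gamma$ on $Y$ by
$$\gamma=\frac1{s-1}\ \text{ on the components of $C$},\qquad\gamma=0\ \text{ on the other components}.$$
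The divisor of $1+\gamma$ on $Y$ is the boundary of the homotopy. At every point of $\ov Y\cap D_w$, the function $\gamma$ is regular and lies in the ideal of $D_w$. At $z_P$ this holds because $s$ has a pole at $P$ and $\ov C$ is transversal to $D_{w_P}$. Near the other points $\gamma$ is zero.

\subsection{The last equation}

\begin{Prop}\label{P:last}
There are Laurent polynomials $f_n$ and $h$ such that
\begin{enumerate}
\item $h=\gamma f_n$ on $Y$;
\item the face $\D_n^w$ of the Newton polytope of $f_n$ is a vertex for all $w\in\cR$;
\item $h$ is supported in the interior of $\D_n$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $Q$ be the polytope of an ample divisor on $X$. Dilate it so that each facet $Q^w$, $w\in\cR$, has a lattice point $q_w$ in its relative interior. For a large integer $\nu$ define the {\it $w$-level} of $p\in M$ to be $\la w,p-\nu q_w\ra$. If $w'\neq w$, the $w$-level of $\nu q_{w'}$ tends to infinity with $\nu$.

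Let $b_0$ be an integer greater than the widths of $\D_1$ with respect to all $w\in\cR$. Let $b$ be the sum of $b_0$ and the largest absolute value of a coordinate of a vector of $\cR$. Put
$$\cL_\nu=\cO(\nu Q)\Big(-b\sum_{w\in\cR}\ov D_w\Big).$$
Its global sections are Laurent polynomials whose exponents have all levels at least $b$.

We first obtain (1). Choose a finite subscheme $\Sigma\subset\T$ whose ideal multiplies $\gamma$ into $\cO(Y)$. For each $w\in\cR$, restrict $\gamma$ to the finite subscheme $\ov Y\cap bD_w$ of the affine variety $\T\cup D_w$. The restriction lies in the ideal of $D_w$. So it lifts to a Laurent polynomial $H_w$ whose exponents $p$ all satisfy $\la w,p\ra\geq1$. These choices do not depend on $\nu$.

For large $\nu$, Serre vanishing shows that all sections of $\cL_\nu$ on $\Sigma$ or on $\ov Y$ extend to $X$. Choose $r\in H^0(X,\cL_\nu)$ so that
$$F=\sum_{w\in\cR}t^{\nu q_w}+r$$
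vanishes on $\Sigma$. Then $\gamma F-\sum_wt^{\nu q_w}H_w$ is regular on $Y$.

We claim that it is a section of $\cL_\nu$ on $\ov Y$. Near $D_w$ the term $t^{\nu q_w}(\gamma-H_w)$ is such a section, by the choice of $H_w$. So is $\gamma r$. So are the terms indexed by $w'\neq w$, once $\nu$ is large. This proves the claim. Extend the section to $r'\in H^0(X,\cL_\nu)$ and put
$$h=\sum_{w\in\cR}t^{\nu q_w}H_w+r'.$$
Then $h=\gamma F$ on $Y$.

Next we enlarge the Newton polytope of $F$ without changing $F$ on $Y$. Call a lattice point {\it safe} if all its levels are positive and at most one of them is less than $b_0$. A safe point $p$ lies in a lattice translate of $\D_1$ on which all levels are positive. Indeed, place $p$ at a vertex of $\D_1^w$, where $w$ gives the smallest level of $p$.

Let $\Xi$ be the union of the supports of $r$, $r'$ and all $t^{\nu q_w}H_w$. Form a finite set $\Xi'$ of safe points as follows.
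\begin{itemize}
\item For an exponent $p$ of $r$ or $r'$, include $p\pm\epsilon$ for all standard basis vectors $\epsilon$. These points are safe by the choice of $b$.
\item For an exponent $p$ of $t^{\nu q_w}H_w$, include $p\pm\epsilon$ for $\epsilon$ in a fixed basis of $w^\perp\cap M$. Include also $p+\epsilon_w$, for a fixed $\epsilon_w$ with $\la w,\epsilon_w\ra=1$. These points are safe for large $\nu$.
\end{itemize}
Then $\Xi$ lies in the interior of the convex hull of $\Xi'$ and the points $\nu q_w$. In the second case this uses that $\nu q_w$ and $p+\epsilon_w$ lie on opposite sides of the hyperplane $p+w^\perp$.

Cover $\Xi'$ by translates $\D_1+a$ on which all levels are positive, with $a$ in a finite set $E\subset M$. Put
$$f_n=F+f_1\sum_{a\in E}t^a.$$
Let $\D_n$ be the convex hull of these translates and the points $\nu q_w$. Its interior contains $\Xi$, so $r$ does not affect the coefficients at its vertices. Hence $\D_n$ is the Newton polytope of $f_n$, and (3) holds. The $w$-level is positive on all of $\D_n$ except at $\nu q_w$, where it is zero. This gives (2). Since $f_n=F$ on $Y$, (1) holds as well.
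\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem C]
Theorem A shows that (2) implies (1). Assume (1). We may suppose $Z\neq Z'$. If $n=1$, take the monic polynomials with root cycles $Z$ and $Z'$.

Let $n\geq2$. By Theorem~\ref{T:SV}, the cycle $Z'-Z$ is the boundary of a homotopy. By Proposition~\ref{P:move} we may assume that its ends are separated. Take $f_1,\dots,f_n$ and $h$ from Propositions \ref{P:curve} and \ref{P:last}, and put
$$f'=(f_1,\dots,f_{n-1},f_n+h).$$
The systems $f$ and $f'$ have the same Newton polytopes, and they differ only at interior points of $\D_n$. They are developed, by part (1) of Proposition~\ref{P:curve} and part (2) of Proposition~\ref{P:last}.

Their root cycles are the divisors of $f_n$ and of $(1+\gamma)f_n$ on $Y$. Therefore $Z(f')-Z(f)=Z'-Z$. The cycle $W=Z(f)-Z=Z(f')-Z'$ is effective, because $Z$ and $Z'$ have disjoint supports.
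\end{proof}

\section{Applications}\label{S:appl}

\subsection{Classification of Vieta formulas}
Let $\varphi$ be any function from the closed points of $\T$ to an abelian group $G$. We say that $\varphi$ {\it has a Vieta formula} if, for developed systems, the sum $\sum\mu(x)\varphi(x)$ over the roots depends only on the Newton polytopes and the coefficients at their vertices.

\begin{Cor}\label{C:all}
Let $k$ be infinite and perfect. A function $\varphi$ has a Vieta formula if and only if
$$\varphi(x)=\sum_{I\subset\{1,\dots,n\}}\varphi_I\big(\Nm_{k(x)/k}\{x_I\}\big)$$
for homomorphisms $\varphi_I:K_{|I|}(k)\to G$. These homomorphisms are unique.
\end{Cor}

\begin{proof}
Such functions have Vieta formulas by Theorem A. Conversely, extend $\varphi$ additively to zero-cycles. Every zero-cycle is a difference of effective cycles with disjoint supports. So Theorem C shows that $\varphi$ vanishes on the kernel of the map $(S_I)_I$. This map is onto $\bigoplus_IK_{|I|}(k)$ by Theorem~\ref{T:SV}.
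\end{proof}

\begin{Cor}\label{C:Qbar}
Let $k$ be $\ov\Q$ or $\ov{\mathbb F}_p$. Two disjoint effective zero-cycles satisfy condition {\rm(2)} of Theorem C if and only if they have the same degree and the same product. The functions with a Vieta formula are exactly the sums of a constant and a homomorphism $\T(k)\to G$.
\end{Cor}

\begin{proof}
For these fields $K_2(k)$ is torsion \cite{Ga} and uniquely divisible \cite{BT}. Hence $K_r(k)=0$ for all $r\geq2$.
\end{proof}

\begin{Example}\label{ex:rect}
Let $a,b\neq0,1$, and consider the two diagonals of a rectangle,
$$Z=[(1,1)]+[(a,b)],\qquad Z'=[(a,1)]+[(1,b)].$$
They satisfy condition (2) of Theorem C exactly when $\{a,b\}=0$. Over $\ov\Q$ this always holds. Over $\C$ it fails for algebraically independent $a,b$.

For fixed Newton polytopes, the pairs $(a,b)$ which satisfy (2) form a constructible set defined over $\Q$. If finitely many such sets contained all the algebraic pairs, they would contain all the complex pairs. So no finite list of polytopes serves for all algebraic $a,b$.
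\end{Example}

\subsection{Real roots}

\begin{Cor}
Let \eqref{e:system} be a real developed system whose complex roots are simple. For every $\varepsilon\in\{\pm1\}^n$,
$$\sum_{\substack{x\in(\R^\times)^n\text{ a root}\\ \sgn x=\varepsilon}}\sgn J(x)=\Big(-\frac12\Big)^n\sum_Ac(A)\,\varepsilon^A\sgn f(A).$$
The absolute value of the right side is thus a lower bound for the number of roots in the orthant $\varepsilon$.
\end{Cor}

\begin{proof}
Take signatures in Theorem A(2). Non-real roots contribute zero. Multiply by $\varepsilon^m$ and average over $m\in\{0,1\}^n$.
\end{proof}

\section{Appendix: Results Used in the Proofs}

\subsection{Complexes of residues}
Let $X$ be a smooth projective variety over a perfect field $k$. For a point $y\in X$ let $C(y)$ be one of the following groups.
\begin{enumerate}
\item[(a)] The Milnor ring $K_*(k(y))$.
\item[(b)] If $\operatorname{char}k\ne2$, the Witt group of $k(y)$ twisted by the line $\Omega^{\dim y}_{k(y)/k}$. It is generated by elements $\la\eta\ra$, where $\eta$ is a non-zero form of top degree taken up to squares.
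\end{enumerate}
On closed points define $\deg$ by the norm in case (a), and by the trace form in case (b).

\begin{Th}[\cite{R} for (a); \cite{Fa,Fe} for (b)]\label{T:complex}
There is a differential $d$ on $\bigoplus_yC(y)$ such that $d^2=0$, and $\deg\circ\,d=0$ on points of dimension one. Its component $C(y)\to C(z)$ vanishes unless $z$ has codimension one in the closure $\ov y$. For such $z$ the following holds.
\begin{enumerate}
\item[(a)] If $u_1,\dots,u_q$ are units of $\cO_{\ov y,z}$ and $g\in k(y)^\times$, then
$$\{u_1,\dots,u_q,g\}\mapsto\ord_z(g)\{u_1(z),\dots,u_q(z)\}.$$
\item[(b)] If $\ov y$ is smooth at $z$, then $\la\eta\ra\mapsto0$ when $\eta$ has even order at $z$, and $\la\eta\ra\mapsto\la\operatorname{res}_z\eta\ra$ when $\eta$ has a simple pole at $z$.
\end{enumerate}
\end{Th}

The conventions in the references differ from ours by signs which depend only on the degree. For a curve, $\deg\circ\,d=0$ is the reciprocity law used in section~\ref{S:sub}.

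\subsection{Homotopies of zero-cycles}

\begin{Th}[{\cite{SV}; \cite[Theorem 5.1]{MVW}}]\label{T:SV}
The map $(S_I)_I$ from zero-cycles on $\T$ to $\bigoplus_IK_{|I|}(k)$ is onto. Its kernel is generated by the cycles $V(0)-V(1)$, where $V\subset\mathbb A^1\times\T$ is an irreducible curve, finite over $\mathbb A^1$.
\end{Th}

The cited theorem is this statement for a smash power of $\mathbb G_m$. The form above follows from the splitting $\Z_{tr}(\T)=\bigoplus_I\Z_{tr}(\mathbb G_m^{\wedge I})$. The normalizations of the curves $V$ are homotopies in the sense of section~\ref{S:abel}.

\subsection{Tropical fans}

\begin{Th}[{\cite[Chapters 3 and 6]{MS}}]\label{T:trop}
Let $X\subset\T$ be an irreducible closed subvariety over an algebraically closed field. The vectors $w$ with non-empty initial scheme $\ini_wX$ form the support of a rational fan $\trop X$ of pure dimension $\dim X$. The fan can be chosen so that $\ini_wX$ is constant on the relative interior of each cone. For a maximal cone $\sigma$, the cycle $\ini_\sigma X$ of this scheme is a sum of cosets of the subtorus with cocharacter lattice $N\cap\operatorname{span}\sigma$. For primitive $w$, the scheme $\ini_wX$ is the preimage of $\ov X\cap D_w$ under the projection $\T\to D_w$.
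\end{Th}

\end{document}
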